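\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Crane's mean value constant for rational maps\\ and continua of minimal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
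\maketitle

\begin{abstract}
Let $\cR_d$ be the class of rational functions $R$ of degree $d\ge2$ with simple poles and $R(z)=z+O(1)$ at infinity. Let $L(R)$ be the largest value of $|R(c)-R(c')|/|c-c'|$ over distinct critical points $c,c'$, and let $\cL_d=\inf_{R\in\cR_d}L(R)$. In 2004 Crane proposed the determination of these constants as a M\"obius invariant counterpart of Smale's mean value problem. He proved that $1/2\le\cL_d\le d/(d-1)$, asked for the largest constant that can replace $1/2$, and conjectured that $\cL_d=d/(d-1)$. We show that $L(R)>1$ for every $R$, so that
$$
\inf_{d\ge2}\cL_d=\lim_{d\to\infty}\cL_d=1 .
$$
Thus the degree-independent form of Crane's conjecture is true, although that of Smale's conjecture is now known to be false. For maps that are M\"obius equivalent to polynomials we prove $L(R)\ge2^{1/(2d-3)}$, which approaches $1$ at the correct order $1/d$. We also prove the exact bound $d/(d-1)$ in degree $3$, and in every degree near each of Crane's candidate extremal maps. For general maps of degree $d\ge4$ the exact bound remains open.
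\end{abstract}

\section{Setting and results}

\subsection{Crane's constant}\label{sec:crane}

Smale \cite{Smale} proved that a polynomial $P$ of degree $d\ge2$ with $P(0)=0$ and $P'(0)=1$ has a critical point $c$ with $|P(c)/c|\le4$. He asked whether $4$ can be lowered to $1$, or to $(d-1)/d$. Seen on the Riemann sphere $\Chat$, this is a statement about one arbitrary point, $0$, and two critical points, $c$ and $\infty$. Crane \cite{Crane} gave it the following counterpart for rational maps.

\medskip\noindent
\textbf{Crane's theorem} \cite[Theorem~2]{Crane}. \emph{Let $R$ be a rational map of degree $d\ge2$, and let $x\in\Chat$ be such that $R(x)$ is not a critical value. Then there are two critical points $c,c'$ and a M\"obius map $M$ such that $M\circ R$ fixes $x$, $c$ and $c'$, and its multiplier at $x$ has modulus at least $1/2$.}
\medskip

The statement is unaffected by composing $R$ with M\"obius maps on either side. We may therefore take $x=\infty$ and $R$ in the class $\cR_d$ of functions
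\begin{equation}\label{eq:R}
R(z)=z+a_0+\sum_{k=1}^{d-1}\frac{a_k}{z-p_k},
\end{equation}
where the $p_k$ are distinct and $a_1\cdots a_{d-1}\ne0$. The parameters $a_k,p_k$ define the topology of $\cR_d$. Write $C(R)$ for the set of critical points and $V(R)$ for the set of critical values. Both are finite subsets of $\C$. Both have at least two elements, since a once-punctured sphere has no connected covering of degree $d\ge2$. Put
$$
\sigma(c,c')=\frac{R(c)-R(c')}{c-c'} .
$$
If $\sigma(c,c')\ne0$, the map $M\circ R$ that fixes $\infty,c,c'$ is $z/\sigma(c,c')+O(1)$ at infinity, so its multiplier there is $\sigma(c,c')$. The best constants in Crane's theorem are therefore given by
$$
L(R):=\max_{\substack{c,c'\in C(R)\\ c\ne c'}}|\sigma(c,c')|,\qquad
\cL_d:=\inf_{R\in\cR_d}L(R),\qquad
\cL:=\inf_{d\ge2}\cL_d .
$$
The number $L(R)$ is the Lipschitz constant of $R$ on its critical set.

Crane's upper bound comes from Newton's method. Let $h$ be a polynomial of degree $d$ with simple zeros, such that every zero of $h''$ is a zero of $h$. One example is $z^d-z$. Then $h'$ has simple zeros, and
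\begin{equation}\label{eq:newton}
R_h(z)=\frac d{d-1}\Bigl(z-\frac{h(z)}{h'(z)}\Bigr)
\end{equation}
belongs to $\cR_d$. Since $R_h'$ is a constant multiple of $hh''/(h')^2$, the critical points are exactly the $d$ zeros of $h$. At each of them $R_h(c)=dc/(d-1)$. So $L(R_h)=d/(d-1)$, and
\begin{equation}\label{eq:known}
\frac12\le\cL_d\le\frac d{d-1},\qquad \frac12\le\cL\le1 .
\end{equation}
Crane \cite[Section~3]{Crane} asked for the largest constant that can replace $1/2$, which he called $K_2$, and conjectured that $\cL_d=d/(d-1)$. Degree $2$ is immediate, because every quadratic map is M\"obius equivalent to $z^2$. We know of no earlier improvement of \eqref{eq:known} in any other degree.

Smale's own question was answered in the negative in 2026; see \cite{AC,JN}. Goel \cite{Goel} then showed that the constant $4$ is best possible. This also decides the other problem in \cite{Crane}, in which one of the two critical points is replaced by a prescribed point. That problem contains Smale's, so Crane's constant $1/4$ for it cannot be raised independently of the degree. These results do not determine $\cL$, where both critical points may be chosen.

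\subsection{Continua of minimal capacity}\label{sec:ch}

We write $\capa$ for logarithmic capacity, $\T$ for the unit circle, and $\Delta=\{|\zeta|>1\}\cup\{\infty\}$. A \emph{continuum} is a compact connected subset of $\C$.

\begin{definition}\label{def:ch}
The \emph{Chebotarev capacity} of a finite set $E\subset\C$ with at least two points is
$$
\ch(E):=\inf\{\capa K:\ K\text{ is a continuum containing }E\}.
$$
\end{definition}

It is positive, since the capacity of a continuum is at least a quarter of its diameter. Crane's proof passes from diameters to capacities and back, and loses a factor $2$ on the way. We shall compare $\ch(C(R))$ and $\ch(V(R))$ directly.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every $R\in\cR_d$,
$$
L(R)\ \ge\ \frac{\ch(V(R))}{\ch(C(R))}\ >\ 1 .
$$
Hence $1\le\cL_d\le d/(d-1)$ and
$$
\cL=\lim_{d\to\infty}\cL_d=1 .
$$
\end{theorem}

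So the multiplier in Crane's theorem can always be made repelling, and no larger constant works in all degrees.

Call $R\in\cR_d$ \emph{of polynomial type} if it has a critical point of local degree $d$. These are the maps that become polynomials after composition with M\"obius maps.

\begin{theorem}\label{thm:poly}
Let $R\in\cR_d$ be of polynomial type, with $n$ distinct critical values. Then
$$
L(R)\ \ge\ 2^{1/(2n-3)}\ \ge\ 2^{1/(2d-3)} .
$$
\end{theorem}

For $h=z^d-z$ the map $R_h(z)=dz^d/(dz^{d-1}-1)$ is of polynomial type. The infimum of $L(R)-1$ over such maps of degree $d$ therefore lies between $(\log2)/(2d-3)$ and $1/(d-1)$. In Smale's normalization the theorem reads as follows.

\begin{corollary}\label{cor:smale}
Let $P$ be a polynomial of degree $d\ge2$ with $P(0)=0$ and $P'(0)=1$, and let $\theta=2^{-1/(2d-3)}$. Then either some critical point $c$ satisfies $|P(c)/c|\le\theta$, or two distinct critical points $c,c'$ satisfy
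$$
\Bigl|\frac{P(c)}{c}\Bigr|\,\Bigl|\frac{P(c')}{c'}\Bigr|
\le\theta\,\Bigl|\frac{P(c)-P(c')}{c-c'}\Bigr| .
$$
\end{corollary}

We do not prove $\cL_d=d/(d-1)$ for all $d$, but we obtain this exact constant in two cases.

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] $\cL_3=3/2$.
\item[(b)] For every $d\ge2$, each map $R_h$ of the form \eqref{eq:newton} has a neighbourhood in $\cR_d$ on which $L(R)\ge d/(d-1)$.
\end{enumerate}
\end{theorem}

Finally, the constant $1$ and the order $1/d$ are approached by maps whose critical points follow an arbitrary curve.

\begin{theorem}\label{thm:curve}
Let $U\subset\C\setminus\{0\}$ be an open neighbourhood of a Jordan curve that surrounds $0$. There are maps $R_m$ of polynomial type, with $\deg R_m\to\infty$, such that $C(R_m)\subset U\cup\{0\}$ and
$$
L(R_m)=1+O(1/\deg R_m).
$$
\end{theorem}

The two inequalities of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:forward} and~\ref{sec:back}. The first transports a continuum from the critical points to the critical values by a Lipschitz map, which need not be holomorphic. The second transports a continuum back by a branch of $R^{-1}$. Section~\ref{sec:poly} continues this branch across the edges of the extremal continuum and proves Theorem~\ref{thm:poly} and Corollary~\ref{cor:smale}. Section~\ref{sec:exact} places the critical points on a complex sphere and proves Theorem~\ref{thm:exact}. Theorem~\ref{thm:curve} is proved in Section~\ref{sec:curve}, and Section~\ref{sec:cr} lists what remains open.

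\subsection{Standard tools}\label{sec:tools}

The following known results are used.

\begin{itemize}
\item[(T1)] \emph{Kirszbraun's theorem} \cite{Kirszbraun}. An $L$-Lipschitz map from a subset of $\C$ to $\C$ extends to an $L$-Lipschitz map $\C\to\C$.

\item[(T2)] \emph{Monotonicity of capacity} \cite[Theorems~5.3.1 and~5.2.3]{Ransford}. Let $K,K'\subset\C$ be compact.

(a) If $\phi:K\to\C$ is $L$-Lipschitz, then $\capa\phi(K)\le L\capa K$.

(b) Suppose that $f$ is meromorphic on the component of $\Chat\setminus K$ containing $\infty$, omits $K'$, and satisfies $f(z)=\rho z+O(1)$ at infinity, with $\rho>0$. Then $\capa K'\le\rho\capa K$.

\item[(T3)] \emph{Chebotarev's problem} (Gr\"otzsch, Lavrentiev, Goluzin; see \cite{Kuzmina,OP}). Exactly one continuum $T\supset E$ has $\capa T=\ch(E)$. It is a finite tree made of analytic arcs, and all its endpoints lie in $E$. Let $\psi:\Delta\to\Chat\setminus T$ be a conformal map fixing $\infty$, extended continuously to $\T$. Then the two arcs of $\T$ that $\psi$ maps onto any given subarc of an edge of $T$ have equal length.

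\item[(T4)] \emph{Dubinin's theorem} \cite{Dubinin}; this form is also stated in \cite{Dimitrov}. If $\zeta_1,\dots,\zeta_N\in\T$, the union of the segments $[0,\zeta_k]$ has capacity at most $4^{-1/N}$.

\item[(T5)] \emph{Hilbert's lemniscate theorem} \cite{Hilbert}; see \cite[Section~2]{Goel} for a proof of this form. Every neighbourhood of a Jordan curve surrounding $0$ contains an analytic Jordan curve which surrounds $0$ and equals $\{|q|=1\}$ for some nonconstant polynomial $q$. One has $|q|<1$ inside this curve and $|q|>1$ outside it, and all zeros of $q'$ lie inside it.
\end{itemize}

\section{From critical points to critical values}\label{sec:forward}

\begin{proposition}\label{prop:forward}
For every $R\in\cR_d$,
$$
\ch(V(R))\le L(R)\,\ch(C(R)).
$$
\end{proposition}

\begin{proof}
The restriction of $R$ to $C(R)$ is $L(R)$-Lipschitz. By (T1) it extends to an $L(R)$-Lipschitz map $\phi:\C\to\C$. If $K$ is a continuum containing $C(R)$, then $\phi(K)$ is a continuum containing $V(R)$. Hence (T2)(a) gives
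$$
\ch(V(R))\le\capa\phi(K)\le L(R)\capa K .
$$
Now take the infimum over $K$.
\end{proof}

\section{$\cL=1$}\label{sec:back}

As in the proofs of Smale and Crane, we invert $R$ on a simply connected domain free of critical values. We choose the domain whose complement has least capacity. Pulling back an extremal configuration in this way is a familiar device in the study of postcritically finite maps.

Fix $R\in\cR_d$, let $T$ be the extremal tree of $V(R)$ given by (T3), and put
$$
\Omega=\Chat\setminus T,\qquad \rho=\capa T=\ch(V(R)).
$$
The map $R:R^{-1}(\Omega)\to\Omega$ is an unbranched covering of a simply connected domain. So there are $d$ univalent inverse branches $g_1,\dots,g_d$ on $\Omega$, and their images
$$
W_j=g_j(\Omega),\qquad j=1,\dots,d,
$$
are pairwise disjoint. We number them so that $g_1(\infty)=\infty$. Then $g_1(w)=w+O(1)$ at infinity. This notation is kept in Section~\ref{sec:poly}.

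\begin{proposition}\label{prop:back}
For every $R\in\cR_d$,
$$
\ch(C(R))<\ch(V(R)).
$$
\end{proposition}

\begin{proof}
The domain $W_1$ is simply connected and contains $\infty$, so $K=\Chat\setminus W_1$ is a continuum. It contains $C(R)$, because $R$ is univalent on $W_1$. By (T2)(b) applied to $g_1$, we have $\capa K\le\rho$.

Since $d\ge2$, the set $K$ contains the open set $W_2$. So $K$ is not a finite tree of analytic arcs, and by (T3) it is not extremal for $C(R)$. Therefore
$$
\ch(C(R))<\capa K\le\rho=\ch(V(R)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:forward} and~\ref{prop:back} give the two inequalities for $L(R)$, and hence $\cL_d\ge1$. The maps \eqref{eq:newton} give $\cL_d\le d/(d-1)$, which tends to $1$.
\end{proof}

\section{The polynomial lower bound}\label{sec:poly}

The continuum $K$ used above contains the whole of $W_2,\dots,W_d$. We now replace each of these sheets by finitely many arcs and estimate the capacity saved.

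Let the vertex set $Z$ of $T$ consist of the $n$ points of $V(R)$ and the branching points of $T$. Suppose that $n'$ vertices lie outside $V(R)$. Each of them has valence at least $3$, and $T$ has $n+n'-1$ edges. Counting valences gives $2(n+n'-1)\ge n+3n'$. Hence $n'\le n-2$, and $T$ has at most $2n-3$ edges.

Let $\psi:\Delta\to\Omega$ be the conformal map with $\psi(\zeta)=\rho\zeta+O(1)$. The points of $\T$ that $\psi$ sends to $Z$ divide $\T$ into open arcs. Each arc is mapped homeomorphically onto an open edge, and each open edge is the image of two arcs. Call these points $\zeta_1,\dots,\zeta_N$, so that
\begin{equation}\label{eq:N}
N\le2(2n-3).
\end{equation}
Define
$$
H=\bigcup_{k=1}^N[0,\zeta_k],\qquad
\Sigma=\Chat\setminus H,\qquad
Y=\bigcup_{k=1}^N\{\psi(t\zeta_k):1<t\le\infty\}.
$$
The domain $\Sigma$ is simply connected. The set $Y\subset\Omega$ is a union of $N$ curves that meet at $\infty$, and $\cl Y=Y\cup Z$.

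\begin{lemma}[Continuation across the edges]\label{lem:continue}
There is a meromorphic function $\Psi$ on $\Sigma$ such that $\Psi=g_1\circ\psi$ on $\Delta$ and
\begin{equation}\label{eq:avoid}
R(\Psi(\zeta))\notin\cl Y\qquad(\zeta\in\Sigma\setminus\Delta).
\end{equation}
\end{lemma}

\begin{proof}
We first extend $\psi$. Let $I$ be one of the $N$ open arcs, and let $I^*$ be the other arc with the same image. The correspondence $I\to I^*$ that matches points with equal image reverses orientation, and by (T3) it preserves length. It is therefore of the form $\zeta\mapsto\omega_I/\zeta$ with $|\omega_I|=1$. Thus
\begin{equation}\label{eq:weld}
\psi(\zeta)=\psi(\omega_I/\zeta)\qquad(\zeta\in I).
\end{equation}
Use the right-hand side of \eqref{eq:weld} to define $\psi$ on the sector $\{t\zeta:\zeta\in I,\ 0<t<1\}$. The extension is continuous across $I$, and hence holomorphic there by Morera's theorem. Doing this for every $I$ extends $\psi$ meromorphically to $\Sigma$.

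The arc $I$ is mapped to an open edge, which misses $\cl Y$. The sector just considered is mapped to $\psi(\{t\zeta:\zeta\in I^*,\ 1<t<\infty\})$. This set lies in $\Omega$, and it misses $Y$ because $\psi$ is injective on $\Delta$. Hence
\begin{equation}\label{eq:psiavoid}
\psi(\Sigma\setminus\Delta)\cap\cl Y=\emptyset .
\end{equation}
Since $V(R)\subset Z\subset\cl Y$ and $\psi(\Delta)=\Omega$, the extended map omits $V(R)$.

Now $R$ is an unbranched covering over $\Chat\setminus V(R)$, and $\Sigma$ is simply connected. So $\psi$ has a lift $\Psi:\Sigma\to\Chat$ with $R\circ\Psi=\psi$ and $\Psi(\infty)=\infty$. By uniqueness of lifts, $\Psi=g_1\circ\psi$ on $\Delta$. Finally, \eqref{eq:avoid} is \eqref{eq:psiavoid}.
\end{proof}

For $2\le j\le d$ let $X_j$ be the closure of $g_j(Y)$, and let $X=X_2\cup\dots\cup X_d$. Each $X_j$ is connected and lies in $\cl{W_j}$, which is disjoint from the open set $W_1\ni\infty$. So each $X_j$ is a continuum.

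\begin{lemma}[The omitted set]\label{lem:omit}
The function $\Psi$ omits $X$, and $C(R)\subset X$. If $R$ is of polynomial type, then $X$ is connected.
\end{lemma}

\begin{proof}
We have $\Psi(\Delta)=W_1$, which misses $X$. Also $R(X)\subset\cl Y$, so $\Psi(\Sigma\setminus\Delta)$ misses $X$ by \eqref{eq:avoid}.

Let $c$ be a critical point of local degree $m\ge2$. Since $R(c)\in Z\subset\cl Y$, there is a sequence $w_\nu\in Y$ tending to $R(c)$. The preimages of $w_\nu$ are the $d$ distinct points $g_1(w_\nu),\dots,g_d(w_\nu)$, and $m$ of them approach $c$. After passing to a subsequence, the same $m$ indices occur for every $\nu$. Thus $c\in\cl{g_j(Y)}$ for $m$ values of $j$. At least one of these values differs from $1$, so $c\in X$.

If $m=d$, then $c$ lies in all of $X_2,\dots,X_d$, and their union is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:omit}, $X$ is a continuum that contains $C(R)$ and is omitted by $\Psi$. Moreover $\Psi(\zeta)=\rho\zeta+O(1)$ at infinity. Univalence is not required in (T2)(b), so (T2)(b) and (T4) give
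$$
\ch(C(R))\le\capa X\le\rho\capa H\le4^{-1/N}\ch(V(R)).
$$
Proposition~\ref{prop:forward} and \eqref{eq:N} now yield
$$
L(R)\ge4^{1/N}\ge2^{1/(2n-3)} .
$$
Counted with multiplicity, $R$ has $2d-2$ critical points, and one of them has multiplicity $d-1$. Hence $n\le d$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smale}]
If $P$ has a multiple zero, the first alternative holds at that zero. Otherwise
\begin{equation}\label{eq:RP}
R(z)=\frac1{P(1/z)}
\end{equation}
belongs to $\cR_d$. Its critical points are $0$, of local degree $d$, and the points $1/c$ with $P'(c)=0$. We have
$$
\sigma\Bigl(0,\frac1c\Bigr)=\frac c{P(c)},\qquad
\sigma\Bigl(\frac1c,\frac1{c'}\Bigr)=\frac{c\,c'}{P(c)P(c')}\cdot\frac{P(c)-P(c')}{c-c'} .
$$
By Theorem~\ref{thm:poly}, one of these numbers has modulus at least $1/\theta$.
\end{proof}

\section{The exact constant $d/(d-1)$}\label{sec:exact}

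\subsection{Critical points on a complex sphere}

For $R$ as in \eqref{eq:R}, choose $b_k$ with $b_k^2=a_k$ and put
$$
u(z)=\Bigl(\frac{b_1}{z-p_1},\dots,\frac{b_{d-1}}{z-p_{d-1}}\Bigr)\in\C^{d-1}.
$$
We use the bilinear product $u\cdot u'=\sum_ku_ku_k'$, with no conjugation. From \eqref{eq:R},
\begin{equation}\label{eq:gram}
\sigma(z,z')=1-u(z)\cdot u(z'),\qquad R'(z)=1-u(z)\cdot u(z).
\end{equation}
So $c$ is a critical point exactly when $u(c)$ lies on the complex sphere $u\cdot u=1$. The next lemma adapts the averaging argument in the usual proof of Jung's theorem \cite{Jung} on the smallest ball containing a set. Real parts of vectors are taken coordinatewise.

\begin{lemma}\label{lem:jung}
Suppose that some linear map $A$ of $\C^{d-1}$ preserves the bilinear product and satisfies
$$
0\in\conv\{\Rea Au(c):c\in C(R)\}\subset\R^{d-1}.
$$
Then there are distinct $c,c'\in C(R)$ with $\Rea\sigma(c,c')\ge d/(d-1)$.
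\end{lemma}

\begin{proof}
By Carath\'eodory's theorem there are distinct critical points $c_1,\dots,c_m$, with $m\le d$, and positive weights $t_j$ of sum $1$, such that
$$
\sum_jt_jAu(c_j)=iy\qquad\text{for some }y\in\R^{d-1}.
$$
By \eqref{eq:gram}, the number $1-u(c_j)\cdot u(c_k)$ equals $\sigma(c_j,c_k)$ for $j\ne k$ and vanishes for $j=k$. Hence
$$
\sum_{j\ne k}t_jt_k\,\sigma(c_j,c_k)=1-(iy)\cdot(iy)=1+|y|^2\ge1 .
$$
On the other hand,
$$
\sum_{j\ne k}t_jt_k=1-\sum_jt_j^2\le1-\frac1m\le\frac{d-1}d .
$$
Taking real parts gives the claim.
\end{proof}

\subsection{Degree three}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Let $R\in\cR_3$. We check the hypothesis of Lemma~\ref{lem:jung} with $A$ the identity. For $\zeta\ne0$ put
$$
v(\zeta)=(v_1,v_2)=\Bigl(\frac{\zeta+\zeta^{-1}}2,\ \frac{\zeta-\zeta^{-1}}{2i}\Bigr),
$$
so that $v\cdot v=1$. Consider the equation
\begin{equation}\label{eq:conic}
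(p_2-p_1)v_1v_2=b_1v_2-b_2v_1 .
\end{equation}
After multiplication by $4i\zeta^2$ it becomes $F(\zeta)=0$, where
$$
F(\zeta)=(p_2-p_1)(\zeta^4-1)-2b_1(\zeta^3-\zeta)+2ib_2(\zeta^3+\zeta).
$$
This is a quartic with $F(0)\ne0$.

Let $\zeta$ be a zero of $F$. If one coordinate of $v(\zeta)$ vanished, then \eqref{eq:conic} would force the other to vanish, contradicting $v\cdot v=1$. So we may divide \eqref{eq:conic} by $v_1v_2$ and define
$$
c:=p_1+\frac{b_1}{v_1}=p_2+\frac{b_2}{v_2} .
$$
Then $u(c)=v(\zeta)$, and $c$ is a critical point by \eqref{eq:gram}.

The polynomial $F$ has no $\zeta^2$ term, so $F''(0)=0$. Two applications of the Gauss--Lucas theorem show that $0$ lies in the convex hull of the zeros of $F$. For $\zeta=re^{i\alpha}$ we have
$$
\Rea v(\zeta)=\frac{r+r^{-1}}2\,(\cos\alpha,\sin\alpha),
$$
which is a positive multiple of $\zeta$, regarded as a vector in $\R^2$. Multiplying finitely many vectors by positive numbers does not affect whether $0$ is in their convex hull. So Lemma~\ref{lem:jung} applies and gives $L(R)\ge3/2$. Together with \eqref{eq:known}, this proves $\cL_3=3/2$.
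\end{proof}

\subsection{Newton maps}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Let $c_1,\dots,c_d$ be the critical points of $R_h$, and let $u^{(j)}=u(c_j)$. Every quotient $\sigma(c_j,c_k)$ equals $d/(d-1)$, so \eqref{eq:gram} gives
$$
u^{(j)}\cdot u^{(j)}=1,\qquad u^{(j)}\cdot u^{(k)}=-\frac1{d-1}\quad(j\ne k).
$$
The vertices $e_1,\dots,e_d$ of a regular simplex inscribed in the unit sphere of $\R^{d-1}$ have the same products. The Gram matrix of $e_1,\dots,e_{d-1}$ is nonsingular, so $u^{(1)},\dots,u^{(d-1)}$ is a basis of $\C^{d-1}$. Define $A$ by $Au^{(j)}=e_j$ for $j<d$. Then $A$ preserves the bilinear product. The vector $Au^{(d)}-e_d$ has zero product with $e_1,\dots,e_{d-1}$, so it vanishes.

Now let $R\in\cR_d$ be close to $R_h$. Label its poles and choose the square roots $b_k$ by continuity, and write $u_R$ for the resulting vector function. By Hurwitz's theorem, $R$ has at least one critical point $c_j'$ close to each $c_j$. The vectors $\Rea Au_R(c_j')$ are then close to the $e_j$. The origin is interior to the simplex with vertices $e_j$, so it stays in the convex hull of these vectors when $R$ is close enough to $R_h$. Lemma~\ref{lem:jung} gives $L(R)\ge d/(d-1)$.
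\end{proof}

\section{Every curve occurs}\label{sec:curve}

Here we use a construction of Jatar and Ng \cite[Section~4]{JN}, which develops the one behind the first counterexample to Smale's conjecture (see \cite{AC}). They add $wq(w)^m$ to a polynomial in order to drive all its critical points towards the lemniscate $\{|q|=1\}$. We need to control difference quotients between neighbouring critical points, and we do so through an exact formula for the critical values.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Apply (T5) to $U^*=\{1/z:z\in U\}$ to obtain a polynomial $q$. Choose $r\in(0,1)$ so close to $1$ that $\{r\le|q|\le1\}\subset U^*$, and that the set $D=\{|q|\ge r\}$ contains neither $0$ nor a zero of $q'$. The function
$$
\eta(w)=\frac{wq'(w)}{q(w)},\qquad \eta(\infty)=\deg q,
$$
is then holomorphic and zero-free near the compact set $D\cup\{\infty\}$. In particular, $|\eta|$ has a positive lower bound on $D$. Let
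$$
Q_m(w)=w+wq(w)^m,\qquad\text{so that}\qquad Q_m'=1+q^m+mwq^{m-1}q' .
$$
On $\{|q|\le r\}$ we have $Q_m'\to1$ uniformly. On $D$ we have $Q_m'=1+q^m(1+m\eta)$, and for large $m$ the second term has modulus greater than $1$ wherever $|q|\ge1$. So for large $m$ every critical point $c$ of $Q_m$ lies in $\{r<|q|<1\}\subset U^*\cap D$. There $q(c)^m=-1/(1+m\eta(c))$. Hence $Q_m(c)\ne0$ and
\begin{equation}\label{eq:values}
\frac1{Q_m(c)}=\frac1c+\frac1{m\,c\,\eta(c)} .
\end{equation}

In particular $Q_m$ has simple zeros. Put $\beta_m=Q_m'(0)=1+q(0)^m$. As in \eqref{eq:RP}, the map
$$
R_m(z)=\frac{\beta_m}{Q_m(1/z)}
$$
belongs to $\cR_d$ with $d=m\deg q+1$, is of polynomial type, and has $C(R_m)\subset U\cup\{0\}$.

The function $\chi(z)=z/\eta(1/z)$ is holomorphic near the compact set $D^*=\{1/w:w\in D\}\cup\{0\}$. So it is Lipschitz on $D^*$, with a constant $B$ that does not depend on $m$. By \eqref{eq:values}, and since $R_m(0)=\chi(0)=0$,
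$$
R_m(z)=\beta_m\Bigl(z+\frac{\chi(z)}m\Bigr)\qquad\text{for all }z\in C(R_m)\subset D^* .
$$
With Theorem~\ref{thm:main} this gives
$$
1<L(R_m)\le\bigl(1+|q(0)|^m\bigr)\Bigl(1+\frac Bm\Bigr).
$$
As $|q(0)|<1$, the right-hand side is $1+O(1/m)$.
\end{proof}

\section{Concluding remarks}\label{sec:cr}

Both degree-independent constants of \cite{Crane} are now known. When one of the two auxiliary points is prescribed, the best constant is $1/4$, by \cite{Goel}. When both are critical points that may be chosen freely, it is $1$, by Theorem~\ref{thm:main}.

For fixed degree we have
$$
\cL_2=2,\qquad \cL_3=\frac32,\qquad 1\le\cL_d\le\frac d{d-1}\quad(d\ge4).
$$
Whether $\cL_d=d/(d-1)$ for $d\ge4$ is open. A positive answer would imply Kostrikin's conjecture, which is Smale's inequality with constant $(d-1)/d$ for polynomials whose critical points are all fixed; see \cite[Section~4]{Crane}.

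A weaker open question is whether $\cL_d\ge1+\gamma/d$ for an absolute constant $\gamma>0$. The proof of Theorem~\ref{thm:poly} gives $\capa X\le4^{-1/N}\ch(V(R))$ for every $R\in\cR_d$. It therefore yields such a bound whenever $X$ is connected. When $X$ is disconnected it is not a competitor in Definition~\ref{def:ch}, and the argument does not apply.

\end{document}
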